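\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\Fp}{{\mathbb F_p}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\II}{\mathcal I}
\newcommand{\KK}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
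\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[$BT_1$ group schemes in Jacobians of quadratic genus]{Every $BT_1$ group scheme appears in a Jacobian of quadratic genus over the prime field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G20, 14H40, 14L15; Secondary 14F40, 14G17, 14H30}
\keywords{Curve, finite field, Jacobian, group scheme, Cartier operator, Artin--Schreier cover, Dieudonn\'e module}

\begin{abstract}
Let $G$ be a $BT_1$ group scheme of order $p^\ell$ and $a$-number $a$ over an algebraically closed field of characteristic $p$. Pries and Ulmer realized $G$ as a direct factor of the $p$-torsion of the Jacobian of a curve over $\Fp$, with a bound on the genus which is exponential in $\ell$. We show that every genus larger than an absolute constant times $p^{10}(a+1)\ell$ is possible, still over $\Fp$. This bound is at most quadratic in $\ell$. For fixed $p$ and bounded $a$ it has the optimal order of growth. The curves come from towers of Artin--Schreier covers in which we control a presentation matrix of the Dieudonn\'e module.
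\end{abstract}

\maketitle

\section{Introduction}
Throughout, $p$ is a prime, $\Bbbk\supset\Fp$ is an algebraically closed field, and curves are smooth, projective and geometrically connected. The $p$-kernels of $p$-divisible groups are called \emph{$BT_1$ group schemes}. If such a group scheme $G$ has order $p^\ell$, then its $a$-number $a=\dim\Hom(\alpha_p,G)$ is at most $\ell/2$. A \emph{polarization} of $G$ is a non-degenerate alternating pairing on its Dieudonn\'e module, compatible with $F$ and $V$.

Pries and Ulmer \cite[Thm.~1.1]{PU} proved that every $G$ over $\Bbbk$, polarized or not, is a direct factor of $\Jac(Y)[p]$ for a curve $Y$ defined over $\Fp$. Their curves are built from Fermat curves. For indecomposable $G$ with $\ell>2$ they bound the genus by $(p^\ell-2)/2$. Achter and Casalaina-Martin \cite[Lemma~7.3]{ACM} extended the qualitative statement to the $p^m$-torsion of principally polarized abelian varieties of dimension less than $p$. We replace the exponential bound by one which is polynomial in both $p$ and $\ell$. We keep the field of definition $\Fp$, and we do not assume that $G$ is indecomposable.

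\begin{thm}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $G\ne0$ be a $BT_1$ group scheme over $\Bbbk$ of order $p^\ell$ and $a$-number $a$, and let $g$ be any integer with
\[g\ge c\,p^{10}(a+1)\,\ell .\]
\begin{enumerate}
\item There is a curve $Y$ of genus $g$ over $\Fp$ such that $G$ is a direct factor of $\Jac(Y)[p]_\Bbbk$.
\item If $G$ is polarized, it is an orthogonal direct factor, with the given pairing.
\item If $G$ is local-local and $G_0$ is any model of $G$ over $\Fp$, then $Y$ can be chosen so that $G_0$ is a direct factor of $\Jac(Y)[p]$ over $\Fp$.
\end{enumerate}
\end{thm}

The proof is completed in Section~\ref{s:proof}. In particular, genus $O(p^{10}\ell^2)$ always suffices. This is smaller than the bound of \cite{PU}, for all $p$ at once, as soon as $\ell$ exceeds an absolute constant. The genus must be at least $\ell/2$, so for fixed $p$ and bounded $a$ the least possible genus has order exactly $\ell$. We have not been able to decide whether a linear bound holds without a restriction on $a$; see Remark~\ref{rem:linear}. Unlike the curves of \cite{PU}, ours are found by counting arguments, and we do not determine the complementary factor.

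Here is the plan. The local-local part of the Dieudonn\'e module of a curve is presented by a matrix of power series, indexed by the exact holomorphic differentials (Section~\ref{s:mod}). We construct a curve for which $2a$ rows and columns of this matrix vanish to high order, and whose exact differentials satisfy a multiplicative independence condition (Section~\ref{s:tower}). That condition lets us write a presentation of $G$ into the vacant rows and columns by taking one more Artin--Schreier cover (Section~\ref{s:last}). At every stage the equations to be solved are linear, quadratic of high rank, or homogeneous in many variables. This is why they have solutions over $\Fp$.

All constants implied by $O$ and $\ll$ are absolute. Until Section~\ref{s:proof}, the ground field is $\Fp$.

\section{Modules and matrices}\label{s:mod}

\subsection{Presentations}
Put $S=\Fp[[\lambda]]$ and $R=\Fp[[F,V]]/(FV)$, and let $\m$ be the maximal ideal of $R$. Under contravariant Dieudonn\'e theory, local-local $BT_1$ group schemes over $\Fp$ correspond to finite $R$-modules $N$ with $\Ker F=VN$ and $\Ker V=FN$. Fix such an $N\neq0$. Both $N/\m N$ and $FN\cap VN$ have dimension $a$.

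\begin{lemma}\label{lem:pres}
Let $x_1,\dots,x_a$ generate $N$, and let $u_1,\dots,u_a$ be a basis of $FN\cap VN$. Write
\[u_k=\sum_i\Theta_{ik}(V)x_i=-\sum_i\Theta'_{ik}(F)x_i\]
with matrices $\Theta,\Theta'$ over $\lambda S$. Then $N\cong\coker(\Theta(V)+\Theta'(F))$.
\end{lemma}

\begin{proof}
Let $I\subset\m R^a$ be the module of relations, and take $Vx+Fx'\in I$. The image of $Vx$ in $N$ lies in $FN\cap VN$. After subtracting a combination of the columns of $\Theta(V)+\Theta'(F)$, we may assume that $Vx$ and $Fx'$ both lie in $I$. As $\Ker V=FN$, some $x+Fx''$ lies in $I$, so $Vx=V(x+Fx'')\in\m I$. Likewise $Fx'\in\m I$. Now apply Nakayama's lemma.
\end{proof}

Two elements of $GL_a(S)$ which agree modulo $\lambda$ define an element of $GL_a(R)$. So we may apply different row or column operations to $\Theta$ and $\Theta'$, provided that they agree modulo $\lambda$. Filter $\mathbb F_p^a$ by the reductions of the modules $\{x\in S^a\mid\lambda^dx\in\Theta S^a\}$, and similarly for $\Theta'$. Choose a basis which splits both filtrations, and lift it separately for $\Theta$ and $\Theta'$. This arranges that the standard basis vectors satisfy
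\[\lambda^{d_i}e_i\in\Theta S^a,\qquad\lambda^{d'_i}e_i\in\Theta'S^a,\]
where $d_i,d_i'\ge1$ are the exponents of the elementary divisors. Thus $\sum d_i=\dim N/FN$ and $\sum d'_i=\dim N/VN$. Column operations do not disturb this, and they arrange the same for the transposes, with exponents which we call $d_{a+i},d'_{a+i}$. Put
\begin{equation}\label{eq:target}
\Phi_N=\begin{pmatrix}0&\Theta\\ \Theta'^{\,t}&0\end{pmatrix},\qquad r_i=d_i+d'_i\quad(1\le i\le2a),\qquad\text{so that}\quad\sum r_i=2\dim N .
\end{equation}
For a square matrix $\Phi$ over $\lambda S$, write $M(\Phi)=\coker(\Phi(V)+\Phi(F)^t)$.

\begin{lemma}\label{lem:split}
Let $\Phi$ have size at least $2a$, and extend $\Phi_N$ by zeros. Suppose that for each $i\le2a$, row $i$ and column $i$ of $\Phi-\Phi_N$ are divisible by $\lambda^{r_i}$. Then $N$ is a direct summand of $M(\Phi)$.
\end{lemma}

\begin{proof}
Let $B=\Theta(V)+\Theta'(F)$. Let $B'$ be the block of $\Phi(V)+\Phi(F)^t$ in rows $1,\dots,a$ and columns $a+1,\dots,2a$. Since $r_i>\max(d_i,d'_i)$, we have $B'=B(1+B_1)=(1+B_2)B$ with $B_1,B_2$ over $\m$. For the same reason, the rest of these rows is a right multiple of $B$, and the rest of these columns is a left multiple of $B$. Both can therefore be cleared using $B'$, and $\coker B'\cong N$.
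\end{proof}

\subsection{Differentials}
Let $X$ be a curve with function field $K$ and Cartier operator $C$. For a reduced divisor $D\ge0$ put $L(D)=H^0(X,\Omega(D))$, and let $\LL$ be the union of these spaces. The part $\NN=\NN(X)$ of $L(D)$ on which $C$ is nilpotent consists of holomorphic forms, because $C$ acts bijectively on residues. It is an $S$-module with $\lambda$ acting as $C$. Let $H=H(X)\subset\NN$ be the kernel of $C$, the space of exact holomorphic forms.

Write $\Res_P$ for the trace to $\Fp$ of the residue $\res_P$ at a place $P$. For an adele $b$ and a rational form $\xi$, put $\la b,\xi\ra=\sum_P\Res_P(b_P\xi)$. Then $\la b,C\xi\ra=\la b^p,\xi\ra$. By Serre duality, the dual of $\LL$ is the quotient of the adeles by $K+\prod\m_P$.

Given $u=dz\in H$, choose an adele $b$ with $z-b_P^p\in\m_P$ for all $P$, and define
\[\psi(u,\xi)=\la b,\xi\ra\qquad(\xi\in\LL).\]
This vanishes on $C\LL$. The map $u\mapsto[b]$ identifies $H$ with the kernel of Frobenius on $H^1(X,\OO)$, so $\psi$ is a perfect pairing between $H$ and $\NN/C\NN$. Up to duality, $(\NN,C,\psi)$ is the nilpotent part of Moonen's Hasse--Witt triple \cite{Mo}.

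\subsection{Matrices of a curve}
Let $(u_i)$ be a basis of $H$. We call $\Phi$, with entries in $\lambda S$, a \emph{matrix of $X$} if for some $D$ there are $q_i\in L(D)$ and $u_k(\lambda)\in L(D)[[\lambda]]$ with
\begin{equation}\label{eq:matrix}
\psi(u_i,q_k)=\delta_{ik},\qquad u_k(0)=u_k,\qquad(\lambda-C)u_k(\lambda)=\sum_i\Phi_{ik}\,q_i .
\end{equation}
By projecting, we may replace $L(D)$ by $\NN$. The substitution $\lambda=C$ identifies $\NN[[\lambda]]/(\lambda-C)$ with $\NN$, so the existence of $u_k(\lambda)$ is then equivalent to
\begin{equation}\label{eq:matrix2}
u_k=\sum_i(\lambda^{-1}\Phi_{ik})(C)\,q_i .
\end{equation}

\begin{prop}\label{prop:M}
If $\Phi$ is a matrix of $X$, then $M(\Phi)$ is the Dieudonn\'e module of the local-local part of $\Jac(X)[p]$.
\end{prop}

\begin{proof}
This module is the local-local part $M$ of $H^1_{dR}(X)$, by \cite[Cor.~5.11]{Oda} and \cite[Prop.~5.4]{Cais}. We have $VM=\NN$, $V|_\NN=C$ and $FM\cap VM=H$. The cup product is skew and satisfies $(Fx,y)=(x,Vy)$. With $u$ and $b$ as above, the class of $u$ is $\pm Fy$ for any lift $y$ of $[b]\in H^1(X,\OO)$. Hence $(u,x)=\epsilon\,\psi(u,Vx)$ for a fixed sign $\epsilon$.

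Choose $x_i\in M$ with $Vx_i=q_i$. They generate $M$, and $u_k=\sum\Phi_{ik}(V)x_i$ by \eqref{eq:matrix2}. Write also $u_k=-\sum\Phi'_{ik}(F)x_i$, and put $\Xi_{im}=\sum_{j\ge1}(x_i,V^jx_m)\lambda^{-j}$. For $j\ge0$, the coefficient of $\lambda^{-j}$ in $(\Xi\Phi)_{ik}$ is $(x_i,V^ju_k)$, and that in $(\Phi'^{\,t}\Xi)_{km}$ is $-(u_k,V^jx_m)$. So $\Xi\Phi$ and $\Phi'^{\,t}\Xi$ are both integral and congruent to $-\epsilon$ modulo $\lambda$. It follows that $\Phi'=B_1\Phi^tB_2$ with $B_1\equiv B_2\equiv1\pmod\lambda$. Now use Lemma~\ref{lem:pres}.
\end{proof}

\subsection{Long differentials}\label{ss:long}
Say that $u\in H$ is \emph{$\rho$-long} if $u\in C^{\rho-1}\NN$ and $\psi(u,\cdot)$ lifts to an $S$-linear map $\NN\to S/\lambda^\rho$. Every $u$ is $1$-long. The property is preserved by pull-back along a separable cover $\pi$, since $\psi(\pi^*u,\xi)=\psi(u,\Tr\xi)$.

If each basis element $u_i$ is $r_i$-long, then \emph{$X$ has a matrix whose row $i$ and column $i$ are divisible by $\lambda^{r_i}$ for all $i$}. Indeed, the lifts give a map $\NN\to\bigoplus S/\lambda^{r_i}$, which is onto by Nakayama's lemma. Take for the $q_i$ preimages of the standard generators. The columns of $\Phi$ are relations among the $q_i$, which gives the assertion about rows. The columns can be chosen as required by \eqref{eq:matrix2}.

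We will use curves with an action of an abelian group $\Delta$ of exponent dividing $p-1$. Its characters take values in $\mathbb F_p^\times$; we call them \emph{weights} and denote eigenspaces by subscripts. The operator $C$ preserves weights, and $\psi$ pairs inverse weights, so $\dim H_\kappa=\dim H_{\kappa^{-1}}$. If all Jordan blocks of $C$ on $\NN_\kappa$ and $\NN_{\kappa^{-1}}$ have size at least $\rho$, then every element of $H_\kappa$ is $\rho$-long. When the $u_i$ are eigenvectors, we can and do choose the $q_i$ and $u_i(\lambda)$ to be eigenvectors.

\section{Artin--Schreier covers}\label{s:AS}

\subsection{Choosing places}\label{ss:places}
We will repeatedly use the following consequence of the Weil bounds. On a curve of genus $g$, let a set of places of total degree at most $B$ be given. If $s$ is at least a suitable absolute constant times $\log_p(p+g+B)$, then there is a place of degree $s$ outside this set.

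\subsection{The twisted Cartier operator}\label{ss:twist}
Let $D\ne0$ be a reduced divisor. Let $f\in K$, and let $\gamma$ be an adele with finite support disjoint from $D$. Call $(f,\gamma)$ \emph{admissible} if $f-(\gamma^p-\gamma)$ has at most simple poles on $D$ and is regular elsewhere. If $f$ does have a pole on $D$, then $y^p-y=f$ defines a curve $Y$, and
\begin{equation}\label{eq:RH}
g(Y)\le p\,g(X)+p\deg D .
\end{equation}

Put $\Lambda=\Fp[T]/(T^p)$ and $E=e^{Tf}$. Extend $C$, $d$ and the $p$-th power map $\sigma$ by $\Lambda$-linearity. For $\xi$ in $K\otimes\Lambda$ or $\Omega_K\otimes\Lambda$, let $\iota(\xi)$ be the coefficient of $T^{p-1}$ in $e^{-Ty}\xi$. Since $\iota(T^m)=-m!\,y^{p-1-m}$, the map $\iota$ is a bijection onto the rational functions or forms on $Y$. From $e^{-Ty}=e^{-Ty^p}E$ we get
\begin{equation}\label{eq:iota}
C\iota(\xi)=\iota(C(E\xi)),\qquad d\,\iota(E^{-1}z)=\iota(E^{-1}dz),\qquad\iota(b)^p=\iota(E^{-1}\sigma b).
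\end{equation}
Write $C_f(\xi)=C(E\xi)$.

Let $t$ be a local parameter at a pole of $f$ on $D$. On $Y$, the orders of $y$, $t$ and $dt/t$ there are $-1$, $p$ and $p-2$. At all other places the cover is \'etale, and the first $p$ powers of $y-\gamma$ form an integral basis. Consequently $\iota$ maps
\[L_f=\{\xi\in\Omega_K\otimes\Lambda\mid e^{-T\gamma}\xi\text{ has at most simple poles on $D$ and no others}\}\]
onto the forms on $Y$ with at most simple poles above $D$ and no others. When $\gamma=0$, it also maps $\m_P\otimes\Lambda$ onto the product of the maximal ideals above $P$, for every $P$.

Since $H^1(X,\Omega(D))=0$, the module $L_f$ is free over $\Lambda$, with $L_f/TL_f=L(D)$. Hence $\NN(Y)$ is free over $\Lambda$, with $\NN(Y)/T\NN(Y)=\NN(X)$. The lowest non-zero coefficient of an element of $\Ker C_f$ lies in $H(X)$.

\subsection{Admissible pairs}\label{ss:h}
For a curve $Z$, let $h(Z)$ be the dimension of $\Ker(1-C)$ on $H^0(Z,\Omega)$. Let $P_0\ne P$ be places with $\deg P_0>2g(Z)-2$. The adeles $\gamma$ supported at $P_0$ with at most a simple pole represent all of $H^1(Z,\OO)$, and the cokernel of $F-1$ on that space has dimension $h(Z)$. So there is a vector space $W(P)$ of admissible pairs with $D=P$ and $\gamma$ of this kind, such that
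\[\dim W(P)\ge\deg P-h(Z)\]
and a pair in $W(P)$ is determined by the polar part of $f$ at $P$.

If $Z'\to Z$ is a $\Z/p\Z$-cover branched at $n$ places, then
\begin{equation}\label{eq:h}
h(Z')\le p\,(h(Z)+n).
\end{equation}
Moreover, $h(Z')=0$ if $h(Z)=0$ and there is a single branch place, of degree prime to $p$. Indeed, $h(Z')$ is at most $p$ times the dimension of the Galois invariants in $\Ker(1-C)$. An invariant form descends to a form on $Z$ fixed by $C$. Its poles are simple, lie at the branch places, and have residues in $\Fp$. This gives \eqref{eq:h}, and the residue theorem gives the second assertion.

\subsection{Related work}
The operator $C_f$ is a characteristic $p$ form of Dwork's operator. The Cartier operator on Artin--Schreier covers is studied by Booher and Cais \cite{BC}, by filtering by powers of $y$. For unramified covers, Cais and Ulmer \cite{CU} prove that the local-local part of the Dieudonn\'e module is free over the group ring, and they deduce restrictions on it. Our concern is the opposite one of finding covers with prescribed behavior.

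\section{A tower of curves}\label{s:tower}

\subsection{Marked curves}
Call a subspace $H'\subset H$ \emph{Sidon} if for every $j\ge1$ the map
\[H'\otimes H'\to H^0(X,\Omega^{\otimes(1+p^j)}),\qquad u\otimes u'\mapsto u\,u'^{\,p^j},\]
is injective. A space of dimension at most $2$ is Sidon, because $1,x,x^{p^j},x^{1+p^j}$ are linearly independent for non-constant $x$. Injectivity is also automatic when $p^j>2g(X)-2$. To see this, choose over $\Bbbk$ a basis with distinct orders at a point; then the products have distinct orders. (This is the usual argument from Stepanov's method \cite{Bo}.)

A \emph{marked curve} is a curve $X$ with a faithful action of an abelian group $\Delta$, of exponent dividing $p-1$ and order at most $p^2$, and with two weights $\chi,\nu$, subject to the following conditions.
\begin{enumerate}
\item[(a)] If $p\le3$, then $\Delta$ is trivial. If $p\ge5$, then $\nu$ has order $p-1$, $\chi^{-1}\notin\chi\la\nu\ra$, and $H_{\chi\nu^i}=0$ unless $i\equiv0,1\pmod{p-1}$.
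\item[(b)] The space $H'=H_\chi+H_{(\chi\nu)^{-1}}$ is Sidon.
\end{enumerate}
The purpose of (a) is to make the equations in Section~\ref{s:last} linear when $p\ge5$. Put $Z=X/\Delta$ and $\KK=\{\chi^{\pm1},(\chi\nu)^{\pm1}\}$. A subscript $\KK$ denotes the sum of the eigenspaces with weights in $\KK$, and $A=\dim H_\KK$. We say that $X$ has \emph{depth} at least $\rho$ if all Jordan blocks of $C$ on $\NN_\KK$ have size at least $\rho$. By Section~\ref{ss:twist}, condition (a) passes to covers defined by $\Delta$-invariant admissible pairs.

We also need Raynaud's skew pairing \cite{Ray},
\[\theta:H\times H\to H^0(X,\Omega),\qquad\theta(dz,u)=C(zu).\]
It sends $H_{\kappa^{-1}}\times H_\kappa$ to $H^0(Z,\Omega)$. Let $u,u'\in H$, let $\gamma$ be an adele, and let $v$ be a rational form such that $v-\gamma^pu$ has at most simple poles. Then
\begin{equation}\label{eq:theta}
\psi(u',Cv)=-\la\gamma,\theta(u',u)\ra .
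\end{equation}
Indeed, write $u'=dz$ and take $b$ as in the definition of $\psi$. The left side is $\la b^p-z,v\ra=\la b^p-z,\gamma^pu\ra$, and this equals the right side because $Cu=0$.

\begin{prop}\label{prop:base}
There is a marked curve of genus at most $p^3$ with $h(Z)=0$, $A\le4$, and $H_\kappa\ne0$ for $\kappa\in\KK$, which has the following property.
\begin{enumerate}
\item[$(*)$] There are non-zero $\theta_1,\theta_2\in H^0(Z,\Omega)$ such that every linear form on $H^0(Z,\Omega)$ killing neither of them turns $\theta$ into a perfect pairing $H_{\kappa^{-1}}\times H_\kappa\to\Fp$, for all $\kappa\in\KK$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case $\dim H'\le2$, so (b) is automatic. For $p=2$, take $y^2+y=x^3$, where $\theta(dx,dx)=dx$.

For $p=3$, take $y^3-y=(x-i)^{-2}+(x+i)^{-2}$ with $i^2=-1$. This curve has genus $4$ and $3$-rank $2$, and $h=0$ by Section~\ref{ss:h}. Over $\mathbb F_9$, the space $H$ has the basis $d(1/(x-i))$, $d(1/(x+i))$. The pairing $\theta$ is alternating. It is non-zero because $(x-i)^{-1}d(1/(x+i))$ has a non-zero residue on $\mathbb P^1$.

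Let $p\ge5$ and $n=p-1$. Every ordinary isogeny class of elliptic curves over a finite field contains a curve whose group of rational points is cyclic \cite{Ruck}. Taking trace $2$, we get an elliptic curve $\EE$ with $\EE(\Fp)=\la Q\ra$ of order $n$. Then $h(\EE)=0$. Let $O$ be its origin and $\omega$ a non-zero holomorphic form. For $x\in\EE[n]$, let $\phi_x$ be the function with divisor $n(O)-n(x)$ and leading coefficient $1$ at $O$. For $x\in\{O,Q\}$, choose a local parameter $t$ at $x$, and a function $\phi'_x$, regular away from $x$, such that $\phi'_x-t^{-p}$ has at most a simple pole at $x$. Define linear forms in $\beta\in H^0(\EE,\OO(nO))$ by
\[C(\beta\phi_x\omega)=\tau_x(\beta)\,\omega\quad(x\in\EE(\Fp)),\qquad C(\beta\phi_x\phi'_x\omega)=\tau'_x(\beta)\,\omega\quad(x=O,Q).\]
This makes sense because each left side has at most one simple pole, and so is holomorphic.

We claim that none of the $p-1$ forms other than $\tau_O,\tau_Q$ lies in the span of these two. A relation would give a function $\phi\ne0$ such that $\beta\phi\omega$ is exact for all $\beta$. This function has degree at most $2p-1$ and at most two poles other than $O$. Take $\beta=1/\phi_x$ over $\Bbbk$. An exact form cannot have order $p-1$, so $\phi$ vanishes at every $x\in\EE[n]$ other than $O$ and its poles. That gives at least $n^2-3>2p-1$ zeros, which proves the claim.

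An $\Fp$-vector space is not a union of $p-1$ hyperplanes. So there is a $\beta$ at which $\tau_O$ and $\tau_Q$ vanish and the other forms do not. Scale it to have leading coefficient $1$ at $O$. The effective divisor $\operatorname{div}\beta+n(O)$ is not $n$ times a point, for otherwise one of the exact forms $\beta\omega$, $\beta\phi_Q\omega$ would have a zero of order $p-1$.

Let $X\to Z=\EE$ be the Kummer cover obtained by adjoining $n$-th roots of $\beta$ and $\phi_Q$. The normalization of leading coefficients makes $X$ geometrically connected. It has degree at most $n^2$ and at most $p+1$ branch points, so $g(X)\le p^3$. For $x=iQ$, its function field contains an $n$-th root $\alpha_x$ of $\beta\phi_x$, and $\omega/\alpha_x$ has weight $\chi\nu^i$. Here $\chi$ is the weight of $\beta^{-1/n}$, and $\nu$ is the weight of $\phi_Q^{-1/n}$, which has order $n$.

The order of $\beta\phi_x$ lies in $[-n,-1]$ at $x$ and in $[0,n-1]$ elsewhere. Hence, for a form $\eta$ on $\EE$, the form $\eta/\alpha_x$ is holomorphic exactly when $\eta\in H^0(\EE,\Omega(x))=\Fp\omega$. Since
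\[C(\omega/\alpha_x)=\tau_x(\beta)\,\omega/\alpha_x,\]
the space $H_{\chi\nu^i}$ is a line for $i=0,1$ and is zero otherwise. If $\chi^{-1}$ were in $\chi\la\nu\ra$, inversion would permute $\{\chi,\chi\nu\}$. Then $\nu^2=1$ or $\nu=\chi^{-2}$, and both contradict the order of $\nu$. This proves (a).

Finally, for $x=O,Q$, apply \eqref{eq:theta} with $u=\omega/\alpha_x$, $v=\phi'_xu$, and $\gamma=1/t$ above $x$. We have $Cv=\tau'_x(\beta)u\ne0$, and $u$ spans its eigenspace in $\NN/C\NN$. So $\theta(u',u)\ne0$ for non-zero $u'\in H$ of the inverse weight. These two values of $\theta$ give $(*)$.
\end{proof}

The next proposition increases the depth without changing $A$.

\begin{prop}\label{prop:deep}
For every $r\ge1$ there is a marked curve of depth at least $r$ and genus $\ll p^4r$, with $h(Z)=0$, $A\le4$, and $H_\kappa\ne0$ for $\kappa\in\KK$.
\end{prop}

\begin{proof}
Let $X$ be marked, of genus $g$ and depth at least $\rho$, and assume $h(Z)=0$ and $(*)$. Write $\theta_i=(1-C)\eta_i$ with $\eta_i\in H^0(Z,\Omega)$. Choose a place $P$ of $Z$ which is unramified in $X$ and is not a zero of $\eta_1$ or $\eta_2$. We can take $\deg P$ prime to $p$ and $\ll\log_p(p+g)$. For $(f,\gamma)\in W(P)$ we have
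\[\la\gamma,\theta_i\ra=\la\gamma-\gamma^p,\eta_i\ra=\Res_P(f\eta_i).\]
Every simple polar part at $P$ occurs in $W(P)$, so we can make both numbers non-zero. Let $Y\to X$ be the resulting cover.

Suppose that $T^m(u+Tu_1+\cdots)\in(L_f)_\KK$ is killed by $C_f$, with $m<p-1$. Then $u\in H_\KK$, the form $v=u_1+fu$ is exact, and $v-\gamma^pu$ has at most simple poles. By \eqref{eq:theta} and $(*)$, $u=0$. Therefore $H(Y)_\KK=T^{p-1}H(X)_\KK$ is the pull-back of $H(X)_\KK$. It follows that $Y$ is marked and satisfies $(*)$. Also $h(Y/\Delta)=0$ by Section~\ref{ss:h}.

Put $M=\NN(Y)_\KK$. It has $A$ Jordan blocks, so $\dim M/C^\rho M\le A\rho$. The quotient $M/(TM+C^\rho M)$ already has dimension $A\rho$. Hence $TM\subset C^\rho M$, and
\[H(Y)_\KK\subset T^{p-1}C^{\rho-1}M\subset C^{p\rho-1}M .\]
So $Y$ has depth at least $p\rho$.

Start from Proposition~\ref{prop:base} and repeat $m$ times, where $r\le p^m<pr$. By \eqref{eq:RH} the genera satisfy $g_t\le pg_{t-1}+O(p^3\log_p(p+g_{t-1}))$. Thus $\mu=\max_tg_t/p^t$ satisfies $\mu\ll p^3+p^2\log_p(1+\mu)$, whence $\mu\ll p^3$.
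\end{proof}

We now increase $A$ while keeping a prescribed part of the depth.

\begin{prop}\label{prop:wide}
Let $X$ be a marked curve of genus $g$ and depth at least $\rho$, with $A\ge1$ and $h(Z)\le4A$. There is a $\Z/p\Z$-cover of $Z$, branched at no more than two places, whose pull-back $Y\to X$ is marked, has depth at least $\rho$, and satisfies
\[\dim H(Y)_\kappa=p\dim H(X)_\kappa\quad(\kappa\in\KK),\qquad g(Y)\le pg+O\bigl(p^5A^2\rho+p^3\log_p(p+g)\bigr).\]
\end{prop}

\begin{proof}
\emph{Step 1: the branch places.} Let $(u_i)$ be a basis of $H'$ consisting of eigenvectors. For a non-zero matrix $c$ over $\Fp$ and $j\ge1$, the section $w_{c,j}=\sum c_{ik}u_iu_k^{p^j}$ is non-zero. We choose distinct places $P_0,P_2,P_1$ of $Z$, in this order, all unramified in $X$. Take $P_0$ as in Section~\ref{ss:h}, of degree $O(g)$. Take $P_2$ of degree $s_2\ge p^2A^2\rho+3A^2+4A+2$, not lying under a zero of any $w_{c,1}$.

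Consider all sections
\begin{equation}\label{eq:avoid}
\sum c_{ik}\bigl(\xi_iu_k^p-u_i(\xi_k-\delta u_k)^p\bigr),
\end{equation}
where $c\neq0$, the pair $(\delta,\gamma)\in W(P_2)$ is non-zero, and each $\xi_k$ is an exact form with $\xi_k-\gamma^pu_k$ regular everywhere. They are non-zero, since they have poles above $P_2$. There are at most $p^{2A^2+s_2}$ of them, and the number of zeros of each is bounded by a polynomial in $p$, $g$ and $s_2$. Take $P_1$ of degree $s_1\ge s_2$, not lying under a zero of any of these sections, nor of any $w_{c,j}$ with $p^j\le2pg+4p^3s_1$. By Section~\ref{ss:places}, we can do all this with
\[s_1,s_2\ll p^2A^2\rho+\log_p(p+g).\]
We will choose $(f,\gamma)$ in $W=W(P_1)\oplus W(P_2)$. The genus bound then follows from \eqref{eq:RH}.

\emph{Step 2: the depth.} Let $\Lambda_W$ be the symmetric algebra of $W^\vee$ modulo terms of degree at least $p$. The definitions of $L_f$ and $C_f$ make sense over $\Lambda_W$, with $T(f,\gamma)$ replaced by the tautological element of $W\otimes W^\vee$. The resulting module is free, and it specializes to each $L_f$. On the $\KK$-part of $L(D)$, the operator $C$ has corank $A$. So row and column operations over $\Lambda_W[[\lambda]]$ reduce the $\KK$-part of $\lambda-C_f$ to the sum of an identity matrix and an $A\times A$ matrix.

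In this way $\NN(Y)_\KK$ is presented over $\Lambda[[\lambda]]$ by a matrix $\sum_nT^n\Pi_n$, in which the coefficients of $\Pi_n$ are forms of degree $n$ on $W$. The matrix $\Pi_0$ presents $\NN(X)_\KK$, so $\lambda^\rho$ divides it. Impose the equations
\[\Pi_n\equiv0\pmod{\lambda^\rho}\qquad(1\le n\le p-1).\]
They are homogeneous, and the sum of their degrees is at most $p^2A^2\rho$. Warning's second theorem \cite[Ch.~6, \S1]{LN} says that the solutions of a solvable system over $\Fp$ whose degrees add up to $d$ have density at least $p^{-d}$. So our solutions have density at least $p^{-p^2A^2\rho}$ in $W$.

For a solution with a pole at $P_1$, the curve $Y$ has depth at least $\rho$, and $\dim H(Y)_\KK=pA$. The kernel of $T$ on $H(Y)_\KK$ has dimension $A$. Hence $H(Y)_\KK$ is free over $\Lambda$ and reduces onto $H(X)_\KK$.

\emph{Step 3: the Sidon property.} Take such a solution. Lift each $u_k$ to an eigenvector $u_k(T)=\sum u_{k,m}T^m\in\Ker C_f$, and put $v_k(T)=Eu_k(T)=\sum v_{k,m}T^m$. The $v_{k,m}$ are exact. The coefficients of the $\hat u_k(T)=e^{-Ty}u_k(T)$ form a basis of $H'(Y)$, and $y\mapsto y+1$ multiplies $\hat u_k(T)$ by $e^{-T}$. So the coefficients of the $\hat u_i(T)\otimes\hat u_k(-T)$ are Galois invariant and linearly independent. As $H'(Y)^{\otimes2}$ is free over the group ring, they form a basis of its invariants.

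Suppose that the Sidon property fails for some $j$. Then $p^j\le2g(Y)-2$, and the kernel of multiplication contains a non-zero invariant. Since $y^{p^j}-y=f+f^p+\dots+f^{p^{j-1}}$, we obtain an identity
\begin{equation}\label{eq:rel}
\sum_{m\le n}\sum_{i,k}c^{(m)}_{ik}\,[T^m]\Bigl(v_i(T)\,e^{T(f^p+\dots+f^{p^{j-1}})}\,\sigma^ju_k(-T)\Bigr)=0,
\end{equation}
with $n\le p-1$ and $c=c^{(n)}\ne0$. Here $[T^m]$ takes a coefficient, and $\sigma^j$ raises each coefficient to its $p^j$-th tensor power. The case $n=0$ is impossible, as $w_{c,j}\neq0$.

Let $P$ be a place of $X$ above $P_1$. Each $u_{k,m}$ has at most a simple pole there. The exact form $v_{k,1}=u_{k,1}+fu_k$ is therefore regular at $P$. For $m\ge1$ it follows that
\[v_{i,m}=\frac{1-m}{m!}f^mu_i+(\text{terms with a pole of order}<m).\]
If $j\ge2$, the leading polar term of \eqref{eq:rel} at $P$ is that of
\[\frac{1}{(n-1)!}\,f^{(n-1)p^{j-1}+p^j}\,w_{c,j}.\]
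If $j=1$ and $n\neq2$, it is that of
\[\frac{2-n}{(n-1)!}\,f^{\,n-1+p}\,w_{c,1}.\]
Both are non-zero by the choice of $P_1$. So $j=1$, $n=2$, and $p$ is odd.

In this last case, write $f=b/t+\cdots$ at $P$. The terms of \eqref{eq:rel} with a pole of order $p$ are
\[\sum c_{ik}\bigl(u_iu_{k,2}^p-v_{i,1}u_{k,1}^p\bigr)-\sum c^{(1)}_{ik}u_iu_{k,1}^p .\]
Exactness gives $\res_Pu_{k,1}=-\res_P(fu_k)$ and $\res_Pu_{k,2}=-\res_P(fv_{k,1}-f^2u_k/2)$. Suppose that two solutions differ by a non-zero $(\delta,\gamma)\in W(P_2)$ and satisfy \eqref{eq:rel} with the same three matrices $c^{(m)}$. Let $\xi_k$ be the difference of their forms $v_{k,1}$. The two coefficients of $t^{-p}$ then differ by $b^p$ times the value of \eqref{eq:avoid} at $P$. This is non-zero, a contradiction.

Thus for each non-zero element of $W(P_1)$, at most $p^{3A^2}$ elements of $W(P_2)$ give a solution which is not Sidon. Together with the pairs having no pole at $P_1$, these have density at most $2p^{3A^2+4A-s_2}<p^{-p^2A^2\rho}$. By Step 2, some solution remains.
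\end{proof}

\section{The last cover}\label{s:last}
In this section $X$ is a marked curve of genus $g\ge1$. We fix a basis $(u_i)$ of $H$ consisting of eigenvectors, and a matrix $\Phi$ of $X$, with $q_i\in\NN$ and $u_k(\lambda)\in\NN[[\lambda]]$ as in \eqref{eq:matrix}. Put
\[e=2\ \text{ if }p=3,\qquad e=1\ \text{ otherwise}.\]

\subsection{Deforming the matrix}
Choose a $\Delta$-stable reduced divisor $\Sigma_0$ with $2g-2<\deg\Sigma_0\ll p^2g$. A holomorphic form is determined by its values on $\Sigma_0$. So there are adeles $\varepsilon_i$, supported on $\Sigma_0$ and with at most simple poles, such that $\la\varepsilon_i,u_k\ra=\delta_{ik}$. We take them to be eigenvectors and write $\varepsilon(\xi)=(\la\varepsilon_i,\xi\ra)_i$.

Let $f\in H^0(X,\OO(D-\Sigma_0))$, where $D$ is reduced and disjoint from $\Sigma_0$. Take $\gamma=0$, so that $L_f=L(D)\otimes\Lambda$. The map $(\xi,(x_i))\mapsto(C\xi+\sum x_iq_i,\varepsilon(\xi))$ is an automorphism of $L(D)\oplus\mathbb F_p^{\dim H}$. Hence there are unique $u_k^f(\lambda)\in L_f[[\lambda]]$ and $\Phi^f_{ik}\in\Lambda[[\lambda]]$ with
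\begin{equation}\label{eq:deform}
(\lambda-C_f)u^f_k(\lambda)=\sum_i\Phi^f_{ik}\,q_i,\qquad\varepsilon(u_k^f(\lambda))=\varepsilon(u_k(\lambda)).
\end{equation}
For the same reason, $\Ker C_f$ lies in the $\Lambda$-span of the $u_k^f(0)$. Write $\Phi^f=\sum_n\Phi^{(n)}T^n$, so that $\Phi^{(0)}=\Phi$, and put $\Phi^{(n)}=0$ for $n<0$.

We must also follow the pairing. Let $dz\in H^0(X,\Omega(pD))$ and let $q$ be holomorphic. Put $\psi^+(dz,q)=\la b,q\ra$, where $z-b_P^p$ has a pole of order less than $p$ at each $P$. This agrees with $\psi$ on $H$. Extend $\psi^+$ linearly in its first argument to $H^0(X,\Omega(pD))$, and set
\[\Psi^f_{ik}=\psi^+(Eu_i^f(0),q_k)\in\Lambda .\]
The coefficients of $T^n$ in $\Phi^f$ and $\Psi^f$ are homogeneous polynomials of degree $n$ in $f$.

Suppose that $f\ne0$ has weight $\nu$ and that $D$ is $\Delta$-stable. Give $y$ the weight $\nu$ and $T$ the weight $\nu^{-1}$. Then $\Delta$ acts on $Y$, and both $\iota$ and \eqref{eq:deform} are equivariant. Let $\kappa=\chi\nu^{-1}$. Let $\II$ be the set of pairs $(i,m)$, with $0\le m<p$, for which $T^mu_i$ has weight $\kappa^{\pm1}$. If $p\le3$, all pairs belong to $\II$. If $p\ge5$, condition (a) leaves only the following:
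\begin{equation}\label{eq:table}
\begin{array}{c|cc|cc}
\text{weight of }T^mu_i&\kappa&\kappa&\kappa^{-1}&\kappa^{-1}\\ \hline
\text{weight of }u_i&\chi&\chi\nu&(\chi\nu)^{-1}&\chi^{-1}\\
m&1&2&p-3&p-2
\end{array}
\end{equation}

\begin{prop}\label{prop:Y}
Suppose that $f\ne0$ has weight $\nu$ and that
\begin{equation}\label{eq:flat}
\Phi^f|_{\lambda=0}\equiv0,\qquad\Psi^f\equiv1\pmod{T^{e+1}}.
\end{equation}
Then $Y$ has a block diagonal matrix in which one block is indexed by $\II$ and has $((i,m),(k,m'))$-entry
\[(-1)^m\,\Phi^{(p-1-m-m')}_{ik}-\delta_{m0}\,\delta_{m'0}\,\Phi_{ik}.\]
\end{prop}

\begin{proof}
For $0\le n\le2p-2$, the trace of $y^n$ is $-1$ if $n=p-1$ or $2p-2$, and is $0$ otherwise. So the form $J(x,x')=\Tr(\iota(x)\iota(x'))$ on $\Lambda$ is given by
\[J(T^m,T^{m'})=(-1)^m\delta_{m+m',p-1}-\delta_{m0}\,\delta_{m'0}.\]
Let $\xi\in\Ker C_f$ and write $E\xi=dz$. By \eqref{eq:iota}, the adele which defines $\psi(\iota(\xi),\cdot)$ on $Y$ is $\iota(b)$, where $z-\sigma b_P\in E(\m_P\otimes\Lambda)$ for all $P$. These differences have poles of order less than $p$. Taking traces, we find
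\begin{equation}\label{eq:psiY}
\psi\bigl(\iota(\xi),\iota(T^{m'}q_k)\bigr)=J\bigl(\psi^+(E\xi,q_k),T^{m'}\bigr).
\end{equation}

Let $p\le3$, so that $T^{e+1}=0$. The forms $U_{i,m}=\iota(T^mu_i^f(0))$ are then a basis of $H(Y)$. By \eqref{eq:psiY}, the pairing of $U_{i,m}$ with $\iota(T^{m'}q_k)$ is $\delta_{ik}J(T^m,T^{m'})$. So the span of the forms $\iota(T^{m'}q_k)$ contains a dual basis. By \eqref{eq:deform}, the series $\iota(T^{m'}u_k^f(\lambda))$ satisfy \eqref{eq:matrix} on $Y$, with entries $J(T^m,T^{m'}\Phi^f_{ik})$. This is the stated formula.

For $p\ge5$ we apply the same argument in weights $\kappa^{\pm1}$. We must check that it uses $\Phi^f$ and $\Psi^f$ only modulo $T^2$. The element $T^{p-1-m}q_i$ has weight inverse to that of $T^mu_i$. So for $(k,m')\in\II$, the expression $(\lambda-C_f)T^{m'}u_k^f$ involves only the entries $\Phi^{(p-1-m-m')}_{ik}$ with $(i,m)\in\II$ of weight inverse to that of $(k,m')$. Similarly, the pairing of $U_{i,m}$ with $\iota(T^{p-1-m'}q_k)$ vanishes unless $(i,m)$ and $(k,m')$ have the same weight, and then it involves only the coefficient of $T^{m'-m}$ in $\Psi^f_{ik}$. By \eqref{eq:table}, both exponents are at most $1$. The remaining weights contribute another diagonal block.
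\end{proof}

\subsection{The linear and bilinear terms}\label{ss:multi}
Define $\GG:\LL\to\LL$ by
\[C\GG\xi=\xi-\sum\psi(u_i,\xi)q_i,\qquad\varepsilon(\GG\xi)=0 .\]
It creates no new poles, and $\GG C\xi=\xi-\sum\la\varepsilon_k,\xi\ra u_k$.

The coefficients of $T$ in $\Phi^f$ and $\Psi^f$ are found by solving \eqref{eq:deform} with $E=1+Tf$ and $T^2=0$. When $p=3$, the coefficients of $T^2$ are quadratic forms in $f$. Their polar bilinear forms at $(f_1,f_2)$ are the coefficients of $T_1T_2$ obtained with $E=(1+T_1f_1)(1+T_2f_2)$ and $T_1^2=T_2^2=0$. We need these only when $f_1$ and $f_2$ have no pole in common.

In both situations there is an explicit solution. Let $h_{k,j}\in H$ have the same image under $\varepsilon$ as the coefficient of $\lambda^j$ in $u_k(\lambda)$. Then $Eu_k^f(\lambda)=\sum_jv_j\lambda^j$, where
\begin{equation}\label{eq:explicit}
v_0=u_k,\qquad v_j=\GG(E^{-1}v_{j-1})+h_{k,j},\qquad\Phi^f_{ik}=\sum_{j\ge1}\psi(u_i,E^{-1}v_{j-1})\lambda^j .
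\end{equation}
Indeed, no function occurs twice in any term, so all the forms have simple poles, and \eqref{eq:deform} is verified by substitution. In particular $\Phi^f|_{\lambda=0}=0$ and $\Psi^f=1$ in these situations.

Fix a set $\PP$ of triples $(i,k,j)$ with $u_i,u_k\in H'$ and $1\le j\le r$, and let $c=(c_{ikj})\in\mathbb F_p^\PP$ be non-zero. If $e=1$, put $\Sigma=\Sigma_0$, and let $B_c(f_1)$ be the coefficient of $T$ in $\sum c_{ikj}[\lambda^j]\Phi^{f_1}_{ik}$. If $e=2$, fix a place $P_2$ outside $\Sigma_0$ and a non-zero $f_2\in H^0(X,\OO(P_2-\Sigma_0))$. Put $\Sigma=\Sigma_0+P_2$, and let $B_c(f_1)$ be the corresponding coefficient of $T_1T_2$.

Elements of $K^{1/p^r}$ have orders and values at places. If $\beta\in K^{1/p^r}$ is regular at $P$ and $\xi\in\LL$, we write $\Res_P(\beta\xi)$ for the trace of $\beta(P)\res_P\xi$.

\begin{lemma}\label{lem:grad}
There is a $\vartheta\in K^{1/p^r}\otimes_K\Omega_K$, not in $\Omega_K$ and with polar divisor at most $\Sigma$, such that
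\[B_c(f_1)=\Res_P(f_1\vartheta)\]
for every place $P$ outside $\Sigma$ and every $f_1\in H^0(X,\OO(P-\Sigma))$.
\end{lemma}

\begin{proof}
By \eqref{eq:explicit}, $B_c(f_1)$ is a sum of terms $(-1)^ec_{ikj}\,\psi(u_i,\mathcal D(f_1\xi))$. Here $\xi\in\LL$ does not depend on $f_1$, and $\mathcal D$ is a composite of $m\le j-1$ copies of $\GG$ and at most one multiplication by $f_2$. When $f_1$ and $f_2$ are adjacent, we count $f_2$ as part of $\mathcal D$. The form $\xi$ is holomorphic, except that it may have a pole at $P_2$ when $f_2$ does not occur in $\mathcal D$.

We claim that the functional $\psi(u_i,\mathcal D(\cdot))$ is given by an adele $b$ whose values outside $\Sigma$ are those of some $\beta\in K^{1/p^{m+1}}$, with two further properties. First, $b$ and $\beta$ have polar divisor at most $\Sigma$, and at most $\Sigma_0$ if $f_2$ does not occur. Second,
\[d\bigl(\beta^{p^{m+1}}\bigr)=\begin{cases}u_i&\text{if $f_2$ does not occur,}\\ f_2^{p^n}u_i&\text{if $f_2$ has $n-1$ copies of $\GG$ to its left.}\end{cases}\]

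We build up $\mathcal D$ from the left. Since $H^1(X,\OO(\Sigma_0))=0$, every adele is congruent modulo $K$ to one with polar divisor at most $\Sigma_0$. So in the definition of $\psi(u_i,\cdot)$ we may take $b$ of this kind, with $u_i=dz$, and then $\beta=z^{1/p}$ works. Composition with $f_2$ replaces $(b,\beta)$ by $(f_2b,f_2\beta)$. For composition with $\GG$, represent $\la b,\GG(\cdot)\ra$ by an adele $b'$ with polar divisor at most $\Sigma_0$. The formula for $\GG C$ shows that
\[b'^{\,p}\equiv b-\sum\la b,u_k\ra\varepsilon_k+w\pmod{\textstyle\prod\m_P}\]
for some $w\in K$. Then $\beta'=(\beta+w)^{1/p}$ works. This proves the claim.

As $f_1$ vanishes on $\Sigma$, we have $\la b,f_1\xi\ra=\Res_P(f_1\beta\xi)$. Let $\vartheta$ be the sum of the terms $(-1)^ec_{ikj}\beta\xi$. It remains to see that $\vartheta\notin\Omega_K$. Let $j$ be maximal with some $c_{ikj}\ne0$, and let $\omega$ be a non-zero rational form. Only terms with $m=j-1$ contribute to $d((\vartheta/\omega)^{p^j})$, and in those $\xi=u_k$. For $e=1$ we obtain
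\[d\bigl((\vartheta/\omega)^{p^j}\bigr)=-\sum_{i,k}c_{ikj}\,u_i\,(u_k/\omega)^{p^j}.\]
For $e=2$ we obtain the same expression times $-(f_2^p+\dots+f_2^{p^j})$. It is non-zero, because $H'$ is Sidon and $f_2$ is not constant. It would be zero if $\vartheta/\omega$ were in $K$.
\end{proof}

\begin{prop}\label{prop:prescribe}
Let $(t_{ikj})\in\mathbb F_p^\PP$ be non-zero, and put $s=\deg\Sigma_0+|\PP|+A^2+r$. There is a non-zero $f$ vanishing on $\Sigma_0$ which satisfies \eqref{eq:flat} and
\[[\lambda^j]\bigl(\Phi^f_{ik}-\Phi_{ik}\bigr)\equiv t_{ikj}T^e\pmod{T^{e+1}}\qquad\text{for all }(i,k,j)\in\PP .\]
Its poles are simple and lie at one or two places, of degrees between $s$ and $O(s)$.
\end{prop}

\begin{proof}
If $e=2$, put $n=4A^2+2|\PP|$. Choose $P_2$, of degree between $s$ and $O(s)$, so that $W_2=H^0(X,\OO(P_2-\Sigma_0))$ has dimension at least $4n+2$.

Let $\vartheta$ run through the elements given by Lemma~\ref{lem:grad} for all $c\ne0$, and for all non-zero $f_2\in W_2$ if $e=2$. Let $\eta$ run through $H^0(X,\Omega(\Sigma))$. Each $(\vartheta-\eta)^{p^r}$ is a non-zero section of $\Omega(\Sigma)^{\otimes p^r}$, and the zeros of all these sections have total degree $p^{O(s)}$. Choose a place $P_1$ outside them and outside $\Sigma$, of degree between $s$ and $O(s)$. Put $W_1=H^0(X,\OO(P_1-\Sigma))$. By Serre duality, $\Res_{P_1}(f_1\vartheta)$ can vanish for all $f_1\in W_1$ only if $\vartheta$ agrees at $P_1$ with some $\eta$. Hence no $B_c$ vanishes identically on $W_1$.

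If $e=1$, this says that the linear map $W_1\to\mathbb F_p^\PP$ given by the coefficients of $\Phi^{(1)}$ is onto. Condition \eqref{eq:flat} holds by Section~\ref{ss:multi}, so we are done.

If $e=2$, then $p=3$. The conditions on $f\in W_1\oplus W_2$ have the form $\Pi(f)=t$, where $\Pi$ consists of $n$ linear and quadratic forms. The only non-zero coordinates of $t$ are among those belonging to the forms $[\lambda^j]\Phi^{(2)}_{ik}$ with $(i,k,j)\in\PP$. Let $l$ be a linear form on $\mathbb F_3^n$ with $l(t)\ne0$. The quadratic forms in \eqref{eq:flat} have no cross terms between $W_1$ and $W_2$, by Section~\ref{ss:multi}. So the cross term of $l\circ\Pi$ is $B_c$ for some $c\neq0$, and this bilinear form has rank $\dim W_2$. The quadratic part of $l\circ\Pi$ therefore has rank at least $4n+2$. For a primitive cube root of unity $\zeta$, the average of $\zeta^{l(\Pi(f))}$ thus has absolute value at most $3^{-2n-1}$.

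By Fourier inversion, the densities of $\Pi^{-1}(t)$ and $\Pi^{-1}(0)$ differ by
\[3^{-n}\sum_l\bigl(\zeta^{-l(t)}-1\bigr)\operatorname*{avg}_f\zeta^{l(\Pi(f))},\]
which has absolute value at most $2\cdot3^{-2n-1}$. The second density is at least $3^{-2n}$ by Warning's theorem. So the first is positive.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}
By Kraft's classification \cite{Kraft}, recalled in \cite[\S3]{PU}, $G$ is the sum of powers of $\Z/p\Z$ and $\mu_p$ and a local-local group scheme which has a model over $\Fp$. If $a=0$, add to $G$ the $p$-torsion of a supersingular elliptic curve. So we may assume $a\ge1$. Let $N$ be the Dieudonn\'e module of a model of the local-local part; for part (3), take the given model. Let $\Phi_N$ and $r_1,\dots,r_{2a}$ be as in \eqref{eq:target}. Then $r_i\le\ell$ and $\sum r_i\le2\ell$.

\subsection{The tower}
Let $n$ be minimal with $p^n\ge2a$. Let $\rho_0$ be the largest of the $r_i$, and for $1\le t\le n$ let $\rho_t$ be the $(p^{t-1}+1)$-st largest. The interval $(p^{t-2},p^{t-1}]$ contains at least $p^{t-1}/2$ integers, so
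\[\sum_{t=1}^np^t\rho_t\le2p\sum r_i\le4p\ell .\]
Let $X_0$ be given by Proposition~\ref{prop:deep} with $r=\rho_0$. Obtain $X_t$ from $X_{t-1}$ by Proposition~\ref{prop:wide} with $\rho=\rho_t$. For $X_t$ we have $p^t\le A\le4p^t$, and $h(X_t/\Delta)\le4p^t$ by \eqref{eq:h}, so the hypotheses hold at each step. The genera satisfy
\[g_t\le pg_{t-1}+O\bigl(p^{2t+3}\rho_t+p^3\log_p(p+g_{t-1})\bigr).\]
Thus $\mu=\max_tg_t/p^t$ satisfies $\mu\ll p^4\ell+p^2\log_p(1+\mu)$, and so $\mu\ll p^4\ell$. Since $p^n<2pa$, the curve $X=X_n$ has
\[g(X)\ll p^5a\ell,\qquad A\ll pa .\]

For each $t$ and each weight in $\KK$, the corresponding eigenspace of $H(X)$ contains a subspace of dimension at least $p^t$ consisting of $\rho_t$-long forms, namely the pull-back from $X_t$. Treating the $r_i$ in decreasing order, we can therefore choose linearly independent forms
\[u_1,\dots,u_a\in H_\chi,\qquad u_{a+1},\dots,u_{2a}\in H_{(\chi\nu)^{-1}},\]
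such that $u_i$ is $r_i$-long. Complete them to a basis of eigenvectors, and put $r_i=1$ for $i>2a$. By Section~\ref{ss:long}, $X$ has a matrix $\Phi$ whose row $i$ and column $i$ are divisible by $\lambda^{r_i}$ for all $i$.

\subsection{Inserting $N$}
Let $\PP$ consist of the triples $(i,k,j)$ with $u_i,u_k\in H'$ and $1\le j<\max(r_i,r_k)$. Then $|\PP|\le4A\ell$. Let $t_{ikj}$ be the coefficient of $\lambda^j$ in the $(i,k)$-entry of $\Phi_N$, extended by zeros; if $p\ge5$, first replace the block $\Theta$ by $-\Theta$. Apply Proposition~\ref{prop:prescribe} with $r=\ell+1$. Here $s\ll p^7a\ell$.

If $p\ge5$, replace $f$ by its component of weight $\nu$. By \eqref{eq:explicit}, $\Phi^{(1)}_{ik}$ is linear in $f$ and depends only on the component whose weight is inverse to that of $u_iu_k$. That weight is $\nu$ whenever $t_{ikj}\ne0$. So the congruences of the proposition continue to hold. In particular $f$ is still non-zero. Its poles now lie in the $\Delta$-orbit of $P_1$. In all cases, the curve $Y_1:y^p-y=f$ has genus
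\[g(Y_1)\ll pg(X)+p^3s\ll p^{10}a\ell .\]

Consider the matrix of $Y_1$ given by Proposition~\ref{prop:Y}. If $p\le3$, single out the indices $(i,0)$ for $i\le2a$. If $p\ge5$, single out $(i,1)$ for $i\le a$ and $(i,p-3)$ for $a<i\le2a$. In the row and column attached to $i$, all contributions of the $\Phi^{(m)}$ with $m<e$ vanish modulo $\lambda^{r_i}$. The contributions of $\Phi^{(e)}$ give row $i$ and column $i$ of $\Phi_N$, extended by zeros, modulo $\lambda^{r_i}$. There are no other contributions. By Lemma~\ref{lem:split} and Proposition~\ref{prop:M}, $N$ is a direct summand of the Dieudonn\'e module of $\Jac(Y_1)[p]$ over $\Fp$.

The cover $Y_1\to X$ has at least $\ell+1$ geometric branch points. By the Deuring--Shafarevich formula \cite{Sub}, the $p$-rank of $Y_1$ is at least $1-p+(p-1)(\ell+1)\ge\ell$. Hence all of $G$ is a direct factor of $\Jac(Y_1)[p]_\Bbbk$.

\subsection{All large genera}
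If $\pi:Y\to Y_1$ has degree prime to $p$, then $\Jac(Y_1)[p]$ is a direct factor of $\Jac(Y)[p]$, because $\pi_*\pi^*=\deg\pi$. Put $g'=g(Y_1)$. The class number of $Y_1$ is at most $(1+\sqrt p)^{2g'}$. By the Weil bounds for unramified characters, there is therefore an $s_0\ll g'$ such that every divisor class of degree at least $s_0$ contains at least two places.

If $p$ is odd, take a function with divisor $P-P'$, where $P\neq P'$ have degree $s\ge s_0$. Its square root defines a cover of genus $2g'-1+s$. If $p=2$, take a function with divisor $P+2P'-P''$, where $P\ne P'$ have degrees $s,s'\ge s_0$. Its cube root defines a cover of genus $3g'-2+2s+3s'$. In both cases we obtain every genus beyond an absolute constant times $g'$. This proves parts (1) and (3).

\subsection{Polarizations}
We argue as in \cite[\S6]{PU}. Let $G$ be polarized, and write $\Jac(Y)[p]_\Bbbk\cong G\oplus G'$. By the Krull--Schmidt theorem, $G'$ is self-dual. Oort \cite[\S\S2, 5, 9]{Oort} proved that a self-dual $BT_1$ group scheme over $\Bbbk$ has a polarization, and that it is unique up to isomorphism. So $G'$ can be polarized, and the orthogonal sum $G\oplus G'$ is isomorphic to $\Jac(Y)[p]_\Bbbk$ with its canonical polarization. This proves part (2).\qed

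\begin{rem}\label{rem:linear}
For fixed $p$, the least genus that suffices for all $G$ of order $p^\ell$ now lies between $\ell/2$ and a constant times $\ell^2$. We do not know its true order. Our last cover imposes on the order of $a\ell$ independent conditions, so a substantially smaller bound would need a different construction. The locus in $\mathcal A_g$ with $a$-number at least $a$ has codimension $a(a+1)/2$, so a count of parameters suggests that genus of order $a^2$ is needed for most $G$. This is only a heuristic. Special curves, such as the superspecial Fermat curve of degree $p+1$, do not obey such counts.
\end{rem}

\begin{thebibliography}{ACM}

\bibitem[ACM]{ACM} J.~Achter and S.~Casalaina-Martin, \emph{Putting the $p$ back in Prym}, arXiv:2312.13263.

\bibitem[Bo]{Bo} E.~Bombieri, \emph{Counting points on curves over finite fields (d'apr\`es S.~A.~Stepanov)}, S\'eminaire Bourbaki 1972/73, Exp.~430.

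\bibitem[BC]{BC} J.~Booher and B.~Cais, \emph{$a$-numbers of curves in Artin--Schreier covers}, Algebra Number Theory \textbf{14} (2020), 587--641.

\bibitem[Ca]{Cais} B.~Cais, \emph{Canonical extensions of N\'eron models of Jacobians}, Algebra Number Theory \textbf{4} (2010), 111--150.

\bibitem[CU]{CU} B.~Cais and D.~Ulmer, \emph{$p$-torsion for unramified Artin--Schreier covers of curves}, arXiv:2307.16346.

\bibitem[Kr]{Kraft} H.~Kraft, \emph{Kommutative algebraische $p$-Gruppen (mit Anwendungen auf $p$-divisible Gruppen und abelsche Variet\"aten)}, manuscript, Universit\"at Bonn, 1975.

\bibitem[LN]{LN} R.~Lidl and H.~Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem[Mo]{Mo} B.~Moonen, \emph{Computing discrete invariants of varieties in positive characteristic. I. Ekedahl--Oort types of curves}, arXiv:2202.08050.

\bibitem[Od]{Oda} T.~Oda, \emph{The first de Rham cohomology group and Dieudonn\'e modules}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 63--135.

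\bibitem[Oo]{Oort} F.~Oort, \emph{A stratification of a moduli space of abelian varieties}, in Moduli of abelian varieties (Texel Island, 1999), Progr. Math. \textbf{195}, Birkh\"auser, 2001, 345--416.

\bibitem[PU]{PU} R.~Pries and D.~Ulmer, \emph{Every $BT_1$ group scheme appears in a Jacobian}, arXiv:2101.07946.

\bibitem[Ra]{Ray} M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem[Ru]{Ruck} H.-G.~R\"uck, \emph{A note on elliptic curves over finite fields}, Math. Comp. \textbf{49} (1987), 301--304.

\bibitem[Su]{Sub} D.~Subrao, \emph{The $p$-rank of Artin--Schreier curves}, Manuscripta Math. \textbf{16} (1975), 169--193.

\end{thebibliography}
\end{document}
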